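\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ex}{\mathrm{ex}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}

\title{Standard Euler factors for $G_2$:\\ regular and exceptional poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

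\begin{document}
\maketitle

\begin{abstract}
Ginzburg's integral for the standard $L$-function of $G_2$ attaches a local $L$-factor to every generic representation of $G_2$ over a $p$-adic field.
We show that it is the degree seven $L$-factor of the Langlands parameter, for every $p$, for arbitrary ramification, and also for reducible standard modules.
The poles that are invisible in the asymptotics of the Whittaker functions correspond to the quadratic characters that split off from the parameter.
\end{abstract}

\section{Introduction}

Let $k$ be a finite extension of $\Q_p$, let $\chi$ be a smooth character of $k^\times$, and let $G$ be the split group of type $G_2$ over $k$.
In 1993 Ginzburg \cite{Gi} found a Rankin--Selberg integral for the standard $L$-function of generic cusp forms on $G_2$ and computed it at the unramified places.
For an arbitrary generic representation $\pi$ of $G$, the greatest common divisor of his local integrals is an Euler factor
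\[ L^{\RS}(s,\pi,\chi). \]
Its expected value is $L(s,\phi_\pi\otimes\chi)$, where $\phi_\pi$ is the Langlands parameter of Gan and Savin \cite{GS1}, viewed as a seven-dimensional representation.
To our knowledge this comparison has remained open.
Liu and Zhang \cite{LZ} studied the integrals over finite fields. Over $p$-adic fields they left the local functional equation conditional on a multiplicity one conjecture.
Gan and Savin \cite{GS2} defined $\gamma$-factors for $G_2$ by transfer to $\GL(7)$, without zeta integrals.

For the spinor $L$-factor of $\GSp(4)$ the corresponding problem is solved.
Piatetski-Shapiro \cite{PS} divided that factor into a regular and an exceptional part, and R\"osner and Weissauer \cite{RW} completed its computation for split Bessel models.
Loeffler \cite{Lo} interpreted exceptional and subregular poles for $\GSp(4)\times\GL(2)$ and $\GSp(4)$ in terms of parameters.

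Here we solve the problem for $G_2$.
We prove the local functional equation and the identity $L^{\RS}(s,\pi,\chi)=L(s,\phi_\pi\otimes\chi)$.
The identity holds for all generic standard modules, reducible or not, so the $L$-factor of every Langlands parameter of $G$ is a greatest common divisor of zeta integrals.
We also determine the exceptional part of $L^{\RS}$.
It is the product of the Tate factors $L(s,\eta\chi)$ over the distinct characters $\eta$ with $\eta^2=1$ that are direct summands of $\phi_\pi$; see table~\ref{tab}.
Finally, the $\gamma$-factor of the integrals is the Artin $\gamma$-factor times a monomial in $q^{-s}$ that does not depend on $\pi$.
These statements are collected in theorem~\ref{thm:main}.
The monomial can be absorbed into the normalization of an intertwining operator, and we evaluate it only for odd $p$ and unramified data.
Archimedean fields are not treated.

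\begin{table}[t]
\caption{Standard modules. The exceptional factor is $\prod_\eta L(s,\eta\chi)$, where $\eta$ runs once through each character in the last column that satisfies $\eta^2=1$. For the notation see section~\ref{s:notation}.\label{tab}}
\begin{center}\footnotesize
\begin{tabular}{lllll}
\toprule
Type & Datum & $\phi_\pi$ & Exponents & $\eta$\\
\midrule
I & $B$, $(\mu_1,\mu_2)$ & $1\oplus\mu_1^{\pm1}\oplus\mu_2^{\pm1}\oplus(\mu_1\mu_2)^{\pm1}$ & $\mu_1^{\pm1},\mu_2^{\pm1},(\mu_1\mu_2)^{\pm1}$ & $1,\mu_1,\mu_2,\mu_1\mu_2$\\
II & $P$, $\mu\St$ & $1\oplus\mu^{\pm2}\oplus\mu^{\pm1}S_2$ & $\mu^{\pm2},\nu^{1/2}\mu^{\pm1}$ & $1,\mu^2$\\
III & $P$, cuspidal & $1\oplus(\det\tau)^{\pm1}\oplus\tau\oplus\tau^\vee$ & $(\det\tau)^{\pm1}$ & $1,\det\tau$\\
IV & $Q$, $\mu\St$ & $S_3\oplus\mu^{\pm1}S_2$ & $\nu,\nu^{1/2}\mu^{\pm1}$ & none\\
V & $Q$, cuspidal & $\Ad\tau\oplus\tau\oplus\tau^\vee$ & none & summands of $\Ad\tau$\\
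VI & $G$ & discrete & real part $>0$ & summands of $\phi_\pi$\\
\bottomrule
\end{tabular}
\end{center}
\end{table}

The proof combines several known techniques.
The regular poles are read off from a module for the affine group of the line, as in \cite{RW}.
Stability of the $\gamma$-factor is proved with Howe vectors, following Baruch \cite{Ba} and Zhang \cite{Zh}.
It is exploited by the global twisting argument of Deligne and Henniart \cite{He}.
The comparison of poles at $s$ and $1-s$ goes back to \cite{JPSS}, and deformation in the inducing character to \cite{CPS}.
The main difficulty is that $L(s,\phi_\pi\otimes\chi)$ and $L(1-s,\phi_\pi\otimes\chi^{-1})$ can have common poles.
The $\gamma$-factor does not see these, so we construct them in section~\ref{s:poles}.

\subsection{Ginzburg's local $L$-factor}

Fix a Borel subgroup $B=TN$ with short simple root $\alpha$ and long simple root $\beta$, and Chevalley coordinates $x_\delta:k\to U_\delta$ on the root groups.
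The highest root is $\theta=3\alpha+2\beta$.
Put $t(a)=\theta^\vee(a)$, so that $\alpha(t(a))=1$ and $\beta(t(a))=a$.
A non-trivial additive character $\psi$ of $k$ defines characters $\psi_N(n)=\psi(n_\alpha+n_\beta)$ and $\psi_\alpha(n)=\psi(n_\alpha)$ of $N$.
A representation $\pi$ of finite length is \emph{of Whittaker type} if its space of $\psi_N$-equivariant functionals is one-dimensional.
Its space of Whittaker functions is denoted $\cW(\pi)$.

The group $H=\langle U_\theta,U_{-\theta}\rangle\cong\SL(2,k)$ normalizes
\[ V=\langle U_{2\alpha+\beta},\,U_{-\alpha-\beta},\,U_\alpha,\,U_{3\alpha+\beta},\,U_{-\beta}\rangle . \]
The quotient of $V$ by $U_{3\alpha+\beta}U_{-\beta}$ is a Heisenberg group with center $U_\alpha$.
The group $HV$ is a Weyl conjugate of the Jacobi group used in \cite{Gi}.
Let $\widetilde H$ be the metaplectic cover of $H$, and let $\omega$ be the Weil representation of $\widetilde H\ltimes V$ on $C_c^\infty(k)$ with central character $\psi^{-1}$.
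We choose the model in which $x_{-\alpha-\beta}(x)$ acts by translation by $x$ and evaluation at zero is invariant under $U_\theta U_{2\alpha+\beta}$.
A lift $\tilde t$ of $t(a)$ acts by
\[ \omega(\tilde t)\Phi(x)=\kappa(\tilde t)|a|^{1/2}\Phi(ax) \]
with a genuine unitary character $\kappa$.

Let $I(s,\chi)$ be the space of smooth functions on $\widetilde H$ with $f(u\tilde th)=\kappa(\tilde t)^{-1}\chi(a)|a|^{s+1/2}f(h)$ for $u\in U_\theta$.
For $W\in\cW(\pi)$, $\Phi\in C_c^\infty(k)$ and $f\in I(s,\chi)$ the zeta integral is
\begin{align*}
Z(s,W,\Phi,f)&=\int_{U_\theta\backslash H}\xi_{W,\Phi}(h)f(h)\,dh,\\
\xi_{W,\Phi}(h)&=\int_{k^2}W\bigl(x_{-\beta}(y)x_{-\alpha-\beta}(x)h\bigr)\,\omega(h)\Phi(x)\,dx\,dy .
\end{align*}
It converges for large $\Re(s)$ and is rational in $X=q^{-s}$, see section~\ref{s:regular}.

Put $\cR=\C[X^{\pm1}]$.
A section of $I(s,\chi)$ is \emph{holomorphic} if it is an $\cR$-linear combination of sections that do not depend on $s$ over $\SL(2,\mathfrak o)$.
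Let $M:I(s,\chi)\to I(1-s,\chi^{-1})$ be the standard intertwining operator, and put $M^*=\gamma(2s-1,\chi^2,\psi)M$.
We use two standard facts \cite{Sz,GoSz}:
the operator $L(2s-1,\chi^2)^{-1}M$ preserves holomorphic sections, and $M^*\circ M^*$ is a unit of $\cR$.
Following \cite{PSR}, a \emph{good section} is a sum $f_1+M^*f_2$ with holomorphic sections $f_1$ of $I(s,\chi)$ and $f_2$ of $I(1-s,\chi^{-1})$.
Thus $M^*$ is a bijection between the spaces of good sections, and every good section is $L(2s,\chi^2)$ times a holomorphic one.

The integrals with good sections span a fractional ideal of $\cR$ that contains $1$.
Its generator of the form $1/P(X)$, for a polynomial $P$ with $P(0)=1$, is $L^{\RS}(s,\pi,\chi)$.
Holomorphic sections define the \emph{regular factor} $L_{\reg}(s,\pi,\chi)$ in the same way.
Hence
\[ L^{\RS}(s,\pi,\chi)=L_{\reg}(s,\pi,\chi)\,L_{\ex}(s,\pi,\chi), \]
where the \emph{exceptional factor} $L_{\ex}$ divides $L(2s,\chi^2)$.

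\subsection{Notation}\label{s:notation}

The ring of integers of $k$ is $\mathfrak o$, with maximal ideal $\mathfrak p=(\varpi)$ and residue field of order $q$.
We put $\nu(a)=|a|$ and define the real part of a character by $|\eta|=\nu^{\Re\eta}$.
Parabolic induction and Jacquet modules are normalized.
The $j$-dimensional irreducible representation of $\SL(2,\C)$ is $S_j$.

Let $P=M_\alpha U_P$ and $Q=M_\beta U_Q$ be the maximal standard parabolic subgroups, with $U_\alpha\subset M_\alpha$ and $U_\beta\subset M_\beta$.
We identify $M_\alpha$ with $\GL(2,k)$ so that $t(a)$ is the scalar $a$, and $M_\beta$ with $\GL(2,k)$ so that $t(a)=\mathrm{diag}(a,1)$.
In both cases $B$ meets the Levi factor in the upper triangular matrices.
We have $\delta_P(t(a))=|a|^6$ and $\delta_Q(t(a))=|a|^5$.
A character $\lambda$ of $T$ is written $(\mu_1,\mu_2)$ with $\mu_1=\lambda\circ(\alpha^\vee+\beta^\vee)$ and $\mu_2=\lambda\circ\beta^\vee$.
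Then $\lambda\circ\theta^\vee=\mu_1\mu_2$, and the reflection $s_\alpha$ exchanges $\mu_1$ and $\mu_2$.

By a \emph{standard module} we mean a representation induced from a generic, essentially square-integrable representation $\sigma$ of a standard Levi subgroup, with exponent in the closed positive chamber.
It is of Whittaker type \cite{Ro}, and its parameter $\phi_\pi$ is that of $\sigma$.
The six types are listed in table~\ref{tab}.
There $\tau$ is the parameter of a cuspidal $\sigma$, and
\[ \Re\mu_1\ge\Re\mu_2\ge0,\qquad \Re\mu\geq0,\qquad \Re\det\tau\ge0 . \]
By \cite[Main Theorem]{GS1}, every parameter of $G$ occurs, and every irreducible generic representation is a quotient of a standard module with the same parameter.
The two then have the same Whittaker functions, so it suffices to consider standard modules.

\section{Regular poles}\label{s:regular}

Let $\pi$ be of Whittaker type. The regular factor is computed by the Mellin transforms
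\[ Z_{\reg}(s,W,\chi)=\int_{k^\times}W(t(a))\chi(a)|a|^{s-3}\,d^\times a . \]
Since $W(t(a))=0$ for large $|a|$, these are Laurent series in $X$.

\begin{prop}\label{prop:reduction}
The integrals $Z(s,W,\Phi,f)$ with holomorphic $f$ span the same space as the integrals $Z_{\reg}(s,W,\chi)$.
If $W(1)\ne0$, then $Z(s,W^\natural,\Phi,f)=1$ for some $\Phi$, some holomorphic $f$, and some linear combination $W^\natural$ of right $U_P$-translates of $W$.
\end{prop}

\begin{proof}
The element $x_{-\beta}(y)x_{\alpha+\beta}(r)x_{-\beta}(-y)$ lies in $U_Q$ and has $\alpha$-coordinate $\pm ry$. Therefore
\begin{equation}\label{eq:exchange}
W\bigl(t(a)x_{-\beta}(y)x_{\alpha+\beta}(r)\bigr)=\psi(\pm ry)\,W\bigl(t(a)x_{-\beta}(y)\bigr).
\end{equation}
Taking $r$ small shows that the support in $y$ is bounded independently of $a$.
A change of variables gives
\begin{equation}\label{eq:xi}
\xi_{W,\Phi}(\tilde th)=\kappa(\tilde t)|a|^{-3/2}\int_{k^2}W\bigl(t(a)x_{-\beta}(y)x_{-\alpha-\beta}(x)h\bigr)\,\omega(h)\Phi(x)\,dx\,dy .
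\end{equation}
For fixed $h$ the integral equals $W_1(t(a))$, where $W_1$ is a finite linear combination of translates of $W$.
The Iwasawa decomposition of $H$ contributes the measure $|a|^{-2}d^\times a$.
So $Z$ is an $\cR$-linear combination of integrals $Z_{\reg}$.
The span of the latter is an $\cR$-module, by translation with $t(\varpi)$.

Conversely, put $W_2=\int\Psi(r)\,x_{\alpha+\beta}(r)W\,dr$ with $\Psi\in C_c^\infty(k)$.
By \eqref{eq:exchange}, this multiplies $W(t(a)x_{-\beta}(y))$ by the Fourier transform $\widehat\Psi(\pm y)$.
Let first $\widehat\Psi$ and then $\Phi$ be the characteristic function of a small neighborhood of zero.
Let $f$ be supported on the Borel subgroup of $\widetilde H$ times a small open subgroup, and right invariant under that subgroup.
Then $Z(s,W_2,\Phi,f)$ is a non-zero constant times $Z_{\reg}(s,W,\chi)$.

In the same way, averaging $W$ over $U_\beta$ multiplies $W(t(a))$ by any given function in $C_c^\infty(k)$.
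If $W(1)\neq0$, the characteristic function of a small neighborhood of $1$ makes $Z_{\reg}$ a non-zero constant.
Both $U_\beta$ and $U_{\alpha+\beta}$ lie in $U_P$, so the last assertion follows.
\end{proof}

\subsection{Gelfand--Kazhdan theory}

The coinvariant space $\overline\pi=\pi_{U_Q,\psi_\alpha}$ is a module for the affine group $t(k^\times)U_\beta$.
By \cite[\S5]{BZ76} and uniqueness of the Whittaker functional, there is an exact sequence
\begin{equation}\label{eq:GK}
0\to C_c^\infty(k^\times)\to\overline\pi\to E(\pi)\to0,\qquad E(\pi)=\pi_{N,\psi_\alpha}.
\end{equation}
The space $E(\pi)$ is the Whittaker quotient of the Jacquet module along $P$, so it is finite-dimensional.
We let $a\in k^\times$ act on it by $|a|^{-3}t(a)$, and we call the resulting multiset of characters the \emph{exponents} of $\pi$.
Let $E_\chi$ be the summand of $E(\pi)$ on which $\mathfrak o^\times$ acts by $\chi^{-1}$, and put
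\[ D(X)=\det\bigl(1-\chi(\varpi)X\cdot\varpi\mid E_\chi\bigr)=\prod_{\eta\text{ exponent}}L(s,\eta\chi)^{-1}. \]

\begin{lem}\label{lem:denominator}
For $v\in\pi$ the product $D(X)Z_{\reg}(s,W_v,\chi)$ lies in $\cR$.
Its class modulo $D$ defines a linear map $E_\chi\to\cR/D\cR$, under which $\varpi$ corresponds to multiplication by $(\chi(\varpi)X)^{-1}$.
\end{lem}

\begin{proof}
The Whittaker function of $\pi(n)v-\psi_\alpha(n)v$ takes the value $(\psi(n_\alpha+an_\beta)-\psi(n_\alpha))W_v(t(a))$ at $t(a)$.
This has compact support in $k^\times$.
So $Z_{\reg}$ modulo $\cR$ factors through $E(\pi)$.
The action of $a\in k^\times$ multiplies it by $\chi(a)^{-1}|a|^{-s}$.
Now apply the Cayley--Hamilton theorem.
\end{proof}

This gives the convergence and rationality of the zeta integrals.

\begin{prop}\label{prop:FE}
There is a non-zero rational function $\Gamma(s,\pi,\chi)\in\C(X)$ such that
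\[ Z(1-s,W,\Phi,M^*f)=\Gamma(s,\pi,\chi)\,Z(s,W,\Phi,f) \]
for all data.
It depends only on the generic constituent of $\pi$.
Up to a unit of $\cR$ it equals $L^{\RS}(1-s,\pi,\chi^{-1})/L^{\RS}(s,\pi,\chi)$.
\end{prop}

\begin{proof}
Both integrals are $\widetilde H\ltimes V$-invariant forms on $\pi\otimes\omega\otimes I(s,\chi)$.
By Frobenius reciprocity, such forms correspond to functionals on $(\pi\otimes\omega)_{U_\theta V}$ that transform under the torus of $\widetilde H$ by $\nu^{-s}$ times a fixed character.

Put $C=U_\alpha U_{2\alpha+\beta}U_{3\alpha+\beta}U_\theta$ and extend $\psi_\alpha$ trivially to $CU_{-\beta}$.
The restriction of $\omega$ to $U_\theta V$ is compactly induced from the character $\psi_\alpha^{-1}$ of $CU_{-\beta}$.
Hence $(\pi\otimes\omega)_{U_\theta V}\cong\pi_{CU_{-\beta},\psi_\alpha}$, up to a twist by a character of the torus.

We now exchange the roots $-\beta$ and $\alpha+\beta$.
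The quotient of $CU_{\alpha+\beta}U_{-\beta}$ by $\ker(\psi_\alpha|_C)$ is a Heisenberg group with commutator pairing $\psi(\pm ry)$.
The subgroups $U_{\alpha+\beta}$ and $U_{-\beta}$ are Lagrangian and are normalized by $t(k^\times)$.
By the Stone--von Neumann theorem, $\pi_{C,\psi_\alpha}$ is the tensor product of the Schr\"odinger representation with a $t(k^\times)$-module.
The coinvariants under either Lagrangian subgroup are a twist of that module by a character.
Since $CU_{\alpha+\beta}=U_Q$, it follows that $(\pi\otimes\omega)_{U_\theta V}$ is a twist of $\overline\pi$.

By \eqref{eq:GK}, the space of invariant forms therefore has dimension at most one for all but finitely many $X$.
This gives $\Gamma$, which is non-zero because $M^*$ is generically bijective.
Every irreducible submodule of $\cW(\pi)$ is generic, so $\cW(\pi)$ contains the Whittaker model of the generic constituent.
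The last assertion holds because $M^*$ is a bijection on good sections.
\end{proof}

\subsection{Families}\label{ss:families}

Let $\sigma$ be a generic, essentially square-integrable representation of a proper standard Levi subgroup.
Let $\pi_z$ be induced from the twist of $\sigma$ by an unramified character $z$, and let $\cA$ be the ring of regular functions in $z$.
The Jacquet integral is an $\cA$-valued Whittaker functional that is non-zero at every $z$ \cite{CS}.

The geometric lemma \cite[2.12]{BZ77} gives the subquotients of the Jacquet module along $P$:
\begin{itemize}
\item Type I: six principal series, one for each short coroot $\delta$. The cuspidal support is $\{\lambda\circ\delta',\lambda\circ\delta''\}$, where $\delta',\delta''$ are the short coroots with $\delta'+\delta''=\delta$.
\item Type II: $\mu\St$, $\mu^{-1}\St$, and two principal series with central characters $\nu^{1/2}\mu^{\pm1}$.
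\item Type III: $\sigma$ and $\sigma^\vee$.
\item Type IV: three principal series with central characters $\nu$ and $\nu^{1/2}\mu^{\pm1}$.
\item Type V: none.
\end{itemize}
Each subquotient contributes a line to $E(\pi)$.
This gives the exponents in table~\ref{tab}; for type VI use Casselman's criterion.
The same filtration exists over $\cA$.
So $E_\chi$ is a free $\cA$-module, and $D(z,X)\in\cA[X]$ has units as its leading and constant coefficients.
Proposition~\ref{prop:reduction} and lemma~\ref{lem:denominator}, applied over $\cA$, give an $\cA$-linear map
\begin{equation}\label{eq:germ}
E_\chi\longrightarrow\cA[X^{\pm1}]/(D)
\end{equation}
between free modules of the same rank.
They also show that for every good section $f$
\begin{equation}\label{eq:family}
D(z,X)\,L(2s,\chi^2)^{-1}Z(s,W_z,\Phi,f)\in\cA[X^{\pm1}].
\end{equation}

\section{The $\gamma$-factor}

For $\pi$ of Whittaker type, let $\gamma(s,\pi,\chi)$ be the Artin factor $\gamma(s,\phi\otimes\chi,\psi)$, where $\phi$ is the parameter of the generic constituent.
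It is multiplicative under parabolic induction \cite[thms.~2.2 and 2.4(i)]{GS2}.
So for an induced representation it can be computed from the parameter of the inducing datum.
The result of this section is

\begin{thm}\label{thm:gamma}
The quotient $c(s,\pi,\chi)=\Gamma(s,\pi,\chi)/\gamma(s,\pi,\chi)$ is a unit of $\cR$ that does not depend on $\pi$.
It equals $1$ if $p$ is odd, $\chi$ is unramified and $\psi$ has conductor $\mathfrak o$.
\end{thm}

In the last case the Weyl element defining $M$ is taken in the splitting of $\SL(2,\mathfrak o)$, and $\mathfrak o$ has volume one.

\begin{proof}
The first assertion is proposition~\ref{prop:independent} together with proposition~\ref{prop:unit}.
For the second we may then take $\pi$ irreducible and unramified.
The following computation does not use these propositions.

Let $W$, $\Phi$, $f$ be the normalized spherical vectors.
By \eqref{eq:exchange} and \eqref{eq:xi} we have $Z(s,W,\Phi,f)=Z_{\reg}(s,W,\chi)$.
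Let $V_j$ be the representation of the dual group with highest weight $j\theta^\vee$.
By \cite{CS}, $q^{3j}W(t(\varpi^j))$ is the trace of the Satake parameter on $V_j$.
Since $\mathrm{Sym}^jV_1=V_j\oplus\mathrm{Sym}^{j-2}V_1$, we recover Ginzburg's formula
\[ Z(s,W,\Phi,f)=L(s,\phi_\pi\otimes\chi)/L(2s,\chi^2). \]
By the Gindikin--Karpelevich formula, $M^*$ maps $L(2s,\chi^2)f$ to $L(2-2s,\chi^{-2})$ times the spherical section.
Hence $c(s,\pi,\chi)=1$.
\end{proof}

\subsection{Stability}

Let $N_m\subset N$ be the compact open subgroup generated by the $x_\delta(\mathfrak p^{-m\cdot\mathrm{ht}\,\delta})$ with $\delta>0$.
For $\Delta$ in the smooth induction $\Ind_N^G\psi_N$ put
\[ \Delta_m(g)=\mathrm{vol}(N_m)^{-1}\int_{N_m}\Delta(gn)\psi_N(n)^{-1}dn . \]
Then $\Delta_m(1)=\Delta(1)$. If $\Delta$ vanishes on a Bruhat cell, so does $\Delta_m$.

\begin{lem}\label{lem:cells}
Suppose that $\Delta(1)=0$ and that $\Delta$ vanishes on $Bw'B$ for all $w'<w$.
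For large $m$ the support of $\Delta$ in $BwB$ is contained in $BwN_m$.
If $w$ has length at most four, then $\Delta_m$ vanishes on $BwB$ for large $m$.
\end{lem}

\begin{proof}
The image of the support in $B\backslash G$ is a union of orbits of an open subgroup, so it is closed.
Its intersection with the closure of the cell is compact and avoids the boundary.
This proves the first assertion.

For $w=1$, note that $\Delta_m(t)$ equals $\Delta(t)$ if $\psi_N(tnt^{-1})=\psi_N(n)$ on $N_m$, and vanishes otherwise.
As $G$ is adjoint, for large $m$ this condition forces $t$ so close to $1$ that $\Delta(t)=0$.

If $w$ has length between one and four, there is a simple root $\delta$ such that $w\delta$ is positive and not simple.
Choose $m$ so large that $x_\delta(r)\in N_m$ for some $r$ with $\psi(r)\ne1$.
For $t\in T$ the value $\Delta_m(twx_\delta(r))$ equals both $\psi(r)\Delta_m(tw)$ and $\Delta_m(tw)$.
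So $\Delta_m$ vanishes on $BwN_m$, and this set contains its support in $BwB$.
\end{proof}

\begin{prop}\label{prop:stability}
Let $\pi$ and $\pi'$ be of Whittaker type.
Then $c(s,\pi,\chi)=c(s,\pi',\chi)$ for all sufficiently ramified $\chi$.
\end{prop}

\begin{proof}
Both parameters have dimension seven and trivial determinant.
So the Artin factors agree for sufficiently ramified $\chi$ \cite[4.16]{De}, and it remains to compare the factors $\Gamma$.

Choose $W\in\cW(\pi)$ and $W'\in\cW(\pi')$ with $W(1)=W'(1)=1$, and put $\Delta=W-W'$.
Average both functions repeatedly, treating the cells in order of length.
By lemma~\ref{lem:cells} we may then assume that $\Delta$ vanishes on all cells of length at most four.

Let $w\in H$ represent the reflection $s_\theta$, which has length five.
Its cell is $BwU_P$, with unique decomposition.
By lemma~\ref{lem:cells}, $\Delta(twu)$ vanishes for $t\in T$ and $u$ outside a fixed compact subset of $U_P$.
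As $\Delta$ is right invariant under an open subgroup, there is $j\geq1$ with
\begin{equation}\label{eq:smooth}
\Delta(t(a)twu)=\Delta(twu)\qquad\text{for all } a\in1+\mathfrak p^j,\ t\in T,\ u\in U_P .
\end{equation}
Every linear combination $\Delta^\natural$ of right $U_P$-translates of $\Delta$ satisfies \eqref{eq:smooth} with the same $j$.

The reflection $s_\theta$ sends $-\beta$ and $-\alpha-\beta$ to $3\alpha+\beta$ and $2\alpha+\beta$, which are roots of $U_P$.
Apply \eqref{eq:xi} with $h$ over $wU_\theta$ and use \eqref{eq:smooth}.
It follows that $\xi_{\Delta^\natural,\Phi}(\tilde th)=\kappa(\tilde t)\xi_{\Delta^\natural,\Phi}(h)$ for $a\in1+\mathfrak p^j$ and all $h$ in the big cell of $\widetilde H$.
By continuity this holds for all $h$.
If $\chi$ is non-trivial on $1+\mathfrak p^j$, the zeta integral of $\Delta^\natural$ therefore vanishes for every section of $I(s,\chi^{\pm1})$.

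By proposition~\ref{prop:reduction}, choose $W^\natural,\Phi,f$ with $Z(s,W^\natural,\Phi,f)=1$.
Let $W'^\natural$ be the same combination of translates of $W'$.
Then $W^\natural$ and $W'^\natural$ have the same zeta integrals against $f$ and against $M^*f$.
Hence $\Gamma(s,\pi,\chi)=\Gamma(s,\pi',\chi)$.
\end{proof}

\subsection{Independence of the representation}\label{ss:global}

We are free to replace $\psi(x)$ by $\psi(b^2x)$.
Indeed, $\alpha^\vee(b)$ centralizes $H$ and normalizes $V$.
The functions $W(t(b^5)\alpha^\vee(b)g\alpha^\vee(b)^{-1})$ and $\Phi(bx)$ are data for the new character, and they give a constant multiple of the left translate of $\xi_{W,\Phi}$ by $t(b^5)$.
So $\Gamma$ changes by a unit of $\cR$ that does not depend on $\pi$.
The same is true for $\gamma$, since $\det\phi_\pi=1$.

By Krasner's lemma there is a totally real number field $F$ with $F\otimes\Q_p=k$.
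We write $p$ also for its unique place above $p$.
By the previous paragraph we may assume that $\psi$ is the local component of a character $\psi_F$ of $F\backslash\A_F$.

Fix a finite place $v_1\ne p$ and a generic cuspidal representation $\pi_1$ of $G(F_{v_1})$ whose theta lift to $\mathrm{PGSp}(6)$ is cuspidal.
By \cite{SW,HKT} this holds whenever the parameter of $\pi_1$ does not factor through $\SL(3,\C)$.
A tame parameter in general position attached to the Coxeter torus is an example.
Let $\mathcal G$ be the set of globally generic cuspidal representations $\Pi$ of $G(\A_F)$ that are spherical at the real places and satisfy $\Pi_{v_1}\cong\pi_1$.
For $\Pi\in\mathcal G$ and a Hecke character $\chi_F$ we use two known results.

\begin{enumerate}
\item[(G1)] \cite{Gi}. For $\varphi\in\Pi$, the theta series $\Theta_\Phi$ and the Eisenstein series $E(h,f)$, the integral
\[ \int_{H(F)\backslash H(\A_F)}\int_{V(F)\backslash V(\A_F)}\varphi(uh)\,\Theta_\Phi(uh)\,E(h,f)\,du\,dh \]
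is meromorphic in $s$.
For factorizable data and large $\Re(s)$ it equals $\prod_vZ(s,W_v,\Phi_v,f_v)$.
The archimedean factor $Z_\infty$ is not identically zero for suitable data.

\item[(G2)] \cite[thm.~2.4(ii)]{GS2}. For a large finite set $S$ of places, $L^S(s,\Pi\times\chi_F)$ is meromorphic and
\[ L^S(s,\Pi\times\chi_F)=\prod_{v\in S}\gamma(s,\Pi_v,\chi_{F,v})\cdot L^S(1-s,\Pi\times\chi_F^{-1}). \]
That theorem applies when $F$ is totally real, $\Pi$ is spherical at infinity, and the global theta lift of $\Pi$ to $\mathrm{PGSp}(6)$ is non-zero and cuspidal.
The lift is non-zero because $\Pi$ is globally generic \cite{GRS}, \cite[appendix]{HKT}.
It is cuspidal by the choice of $\pi_1$.
\end{enumerate}

\begin{prop}\label{prop:independent}
The function $c(s,\chi)=c(s,\pi,\chi)$ does not depend on $\pi$.
\end{prop}

\begin{proof}
Let $\Pi\in\mathcal G$.
Combine (G1) and (G2) with the identity $E(h,f)=E(h,Mf)$, the unramified computation, and the functional equation of $L(2s-1,\chi_F^2)$.
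This shows that the archimedean integrals are meromorphic and that
\begin{equation}\label{eq:product}
\prod_{v<\infty}c(s,\Pi_v,\chi_{F,v})=\prod_{v\mid\infty}\gamma(s,\Pi_v,\chi_{F,v})\cdot\frac{Z_\infty(s,W,\Phi,f)}{Z_\infty(1-s,W,\Phi,M^*f)} .
\end{equation}
For fixed $\Pi$, the left side therefore depends only on the archimedean components of $\chi_F$.

We next compare $\Pi,\Pi'\in\mathcal G$ at $p$.
An unramified twist of $\chi$ only shifts $s$, so we may assume that $\chi$ has finite order.
By the Grunwald--Wang theorem it is the component at $p$ of a Hecke character $\chi_0$ of finite order.
Let $\Sigma$ be a finite set of rational primes that contains $2$, $p$, and the primes below the ramified places of $\psi_F,\chi_0,\Pi,\Pi'$.
For $l\in\Sigma$ let $\epsilon_l$ be an even Dirichlet character of large $l$-power conductor, composed with the norm from $F$ to $\Q$. Put
\[ \chi_1=\chi_0\prod_{l\in\Sigma,\ l\ne p}\epsilon_l,\qquad\chi_2=\chi_1\epsilon_p . \]
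These characters agree at infinity. So by \eqref{eq:product} the product
\[ \prod_{v<\infty}c(s,\Pi_v,\chi_{i,v})\big/c(s,\Pi'_v,\chi_{i,v}) \]
is the same for $i=1$ and $i=2$.
The factors away from $\Sigma$ equal $1$ by the unramified computation.
By proposition~\ref{prop:stability}, all factors equal $1$ for $i=2$, and all but the factor at $p$ equal $1$ for $i=1$.
Since $\chi_{1,p}$ is an unramified twist of $\chi$, we obtain $c(s,\Pi_p,\chi)=c(s,\Pi'_p,\chi)$.
Denote this common value by $c(s,\chi)$.

By lemma~\ref{lem:globalization}, every generic cuspidal representation of $G$ is of the form $\Pi_p$.
Any other irreducible generic representation is a constituent of a member of a family $\pi_z$ with cuspidal $\sigma$.
By the same lemma, the identity
\[ Z(1-s,W_z,\Phi,M^*f)=c(s,\chi)\,\gamma(s,\pi_z,\chi)\,Z(s,W_z,\Phi,f) \]
holds for a Zariski dense set of $z$.
Clear denominators by means of \eqref{eq:family}; none of them vanishes identically in $X$ at any $z$.
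The result is an identity in $\cA[X^{\pm1}]$, so it holds for every $z$.
\end{proof}

\subsection{Orders of poles}

Let $\pi$ be a standard module and $\eta$ a character of $k^\times$.
Denote by $n_{\reg}(\eta)$, $n(\eta)$ and $m(\eta)$ the orders of the poles at $s=0$ of
\[ L_{\reg}(s,\pi,\eta^{-1}),\qquad L^{\RS}(s,\pi,\eta^{-1}),\qquad L(s,\phi_\pi\otimes\eta^{-1}). \]
These numbers determine the three factors for every $\chi$.
Explicitly, $m(\eta)$ counts the summands $\rho S_j$ of $\phi_\pi$ where $\rho$ is a character with $\rho\nu^{(j-1)/2}=\eta$.
By lemma~\ref{lem:denominator}, $n_{\reg}(\eta)$ is at most the multiplicity of $\eta$ among the exponents.
Since $L_{\ex}$ divides $L(2s,\chi^2)$, the difference $n(\eta)-n_{\reg}(\eta)$ is $0$ or $1$, and it is $0$ unless $\eta^2=1$.

Put $\eta^*=\nu^{-1}\eta^{-1}$. Proposition~\ref{prop:FE} gives
\begin{equation}\label{eq:order}
\ord_{s=0}c(s,\eta^{-1})=\bigl(n(\eta)-m(\eta)\bigr)-\bigl(n(\eta^*)-m(\eta^*)\bigr).
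\end{equation}

\begin{prop}\label{prop:unit}
The function $c(s,\chi)$ is a unit of $\cR$.
\end{prop}

\begin{proof}
We must show that \eqref{eq:order} vanishes for every $\eta$, and we may choose $\pi$ freely.
If neither $\eta$ nor $\eta^*$ has trivial square, take $\pi$ of type I with no exponent equal to $\eta$ or $\eta^*$.
Then all four terms vanish.

Otherwise we may assume $\eta^2=1$, by symmetry.
For unitary inducing data the terms with $\eta^*$ vanish, because $\Re\eta^*=-1$.
For type IV we have $m(\eta)=0$, so the order is at least zero.
For the opposite inequality take type I in general position if $\eta=1$.
If $\eta\ne1$, take type V with $\tau$ induced from the quadratic extension attached to $\eta$.
In both cases $\eta$ is a summand of $\phi_\pi$ but not an exponent.
Hence $n(\eta)\le1\le m(\eta)$, and the order is at most zero.
\end{proof}

\begin{cor}\label{cor:symmetry}
For every standard module, $m(\eta)-n(\eta)=m(\eta^*)-n(\eta^*)$.
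In particular, if $n(\eta)=m(\eta)$ whenever $\Re\eta<0$, then $n(\eta)=m(\eta)$ for all $\eta$.
\end{cor}

\begin{proof}
Use \eqref{eq:order} and $\Re\eta+\Re\eta^*=-1$.
\end{proof}

\section{Construction of the poles}\label{s:poles}

We first show that $L^{\RS}$ has no poles besides the expected ones.
Then we construct the expected poles and decide which of them are exceptional.

\subsection{Upper bound}

\begin{prop}\label{prop:upper}
For every standard module, $n(\eta)\le m(\eta)$ for all $\eta$.
Equality holds if the inducing datum is unitary.
\end{prop}

\begin{proof}
For a unitary datum, table~\ref{tab} shows that $n(\eta)=m(\eta)=0$ if $\Re\eta<0$.
So corollary~\ref{cor:symmetry} gives equality.

Now consider a family $\pi_z$ with parameters $\phi_z$.
By \eqref{eq:family},
\[ Z(s,W_z,\Phi,f)/L(s,\phi_z\otimes\chi)=R/D',\qquad D'=D(z,X)L(2s,\chi^2)^{-1}, \]
for some $R\in\cA[X^{\pm1}]$.
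The $\cA$-module $\cA[X^{\pm1}]/(D')$ is free.
The class of $R$ in it vanishes at every $z$ for which the datum is unitary.
These $z$ are Zariski dense, so $D'$ divides $R$.
\end{proof}

\subsection{Lower bound}

\begin{lem}\label{lem:open}
In each of the following cases the given factor divides $L_{\reg}(s,\pi,\chi)$.
\begin{enumerate}
\item $L(s,\zeta^{-1}\chi)$, if $\pi=\Ind_P^G\sigma$ for an irreducible generic $\sigma$ with central character $\zeta$.
\item $L(s,\sigma^\vee\otimes\chi)$, if $\pi=\Ind_Q^G\sigma$ for an irreducible generic $\sigma$.
\item $L(s,\mu_1^{-1}\chi)L(s,\mu_1^{-1}\mu_2^{-1}\chi)$, if $\pi=\Ind_B^G(\mu_1,\mu_2)$ with $\mu_2\ne\nu^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
In the third case write $\pi=\Ind_Q^G\sigma$ with the principal series $\sigma=\mu_1\mu_2\times\mu_1$.
Let $P'=M'U'$ be $P$ or $Q$.
The longest Weyl element acts on $T$ by inversion.
It identifies $\pi$ with the representation induced from the opposite parabolic and the conjugate $\sigma'$ of $\sigma$.
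Here $\sigma'\cong\sigma^\vee$ in the first two cases, and $\sigma'\cong\mu_1^{-1}\times\mu_1^{-1}\mu_2^{-1}$ in the third.

Take a function supported in the open cell whose restriction to $U'$ is $u\mapsto\Psi(u)v$, with $\Psi\in C_c^\infty(U')$ and $v\in\sigma'$.
Its Jacquet integral is
\[ W(t(a))=\delta_{P'}^{1/2}(t(a))\,W_v(t(a))\int_{U'}\Psi(u)\,\psi_N\bigl(t(a)ut(a)^{-1}\bigr)^{-1}du . \]
For $P'=P$ and suitable $\Psi$ and $v$, this equals $|a|^3\zeta(a)^{-1}$ for small $|a|$.
This proves the first assertion.

For $P'=Q$ the integral over $U'$ does not depend on $a$.
So the integrals $Z_{\reg}$ include all the Hecke integrals $\int W_v(\mathrm{diag}(a,1))\chi(a)|a|^{s-1/2}d^\times a$ of $\sigma'$.
These generate the stated factors \cite[\S3]{JL}.
In the third case the condition $\mu_2\ne\nu^{-1}$ says that $\sigma'$ has no one-dimensional submodule.
Its Kirillov map is then injective, so both characters of its Jacquet module occur in the asymptotics.
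\end{proof}

\begin{thm}\label{thm:L}
For every standard module, $n(\eta)=m(\eta)$ for all $\eta$.
\end{thm}

\begin{proof}
By corollary~\ref{cor:symmetry} and proposition~\ref{prop:upper}, it suffices to show $n(\eta)\ge m(\eta)$ for $\Re\eta<0$.

\medskip\noindent\textbf{Case 1: Types II--VI.}
For types V and VI we have $m(\eta)=0$.
For type III only $\eta=(\det\tau)^{-1}$ can contribute, and for type IV only $\eta=\nu^{1/2}\mu^{-1}$.
In both cases $m(\eta)=1$, and the first two parts of lemma~\ref{lem:open} apply.

A module of type II is a quotient of $\Ind_B^G(\nu^{-1/2}\mu,\nu^{1/2}\mu)$ and has the same Whittaker functions.
By the third part of the lemma, $L(s,\nu^{1/2}\mu^{-1}\chi)L(s,\mu^{-2}\chi)$ divides $L_{\reg}$.
This accounts for all $\eta$ of negative real part.

\medskip\noindent\textbf{Case 2: Type I with $\mu_1\ne\mu_2$.}
There is an $M_\alpha$-morphism $\mu_2\times\mu_1\to\mu_1\times\mu_2$ with non-generic kernel and cokernel.
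It is an isomorphism unless $\mu_1=\nu\mu_2$, and then its image is the Steinberg submodule.
Induction to $G$ and \cite{Ro} give
\[ \cW\bigl(\Ind_B^G(\mu_2,\mu_1)\bigr)\subseteq\cW(\pi). \]
By lemma~\ref{lem:open}, the product $L(s,\mu_i^{-1}\chi)L(s,\mu_1^{-1}\mu_2^{-1}\chi)$ therefore divides $L_{\reg}$ for $i=1$ and for $i=2$.
For $\Re\eta<0$, the number $m(\eta)$ is the multiplicity of $\eta$ among $\mu_1^{-1}$, $\mu_2^{-1}$, $\mu_1^{-1}\mu_2^{-1}$.
Since $\mu_1\ne\mu_2$, one of the two products attains it.

\medskip\noindent\textbf{Case 3: Type I with $\mu_1=\mu_2=\mu$.}
We may assume $\Re\mu>0$.
Lemma~\ref{lem:open} settles $\eta=\mu^{-2}$, so only the double pole for $\eta=\mu^{-1}$ is in question.
If $n(\mu^{-1})<2$, corollary~\ref{cor:symmetry} gives $m(\nu^{-1}\mu)>0$.
This means $\nu^{-1}\mu\in\{1,\mu^{\pm1},\mu^{\pm2}\}$, which holds for only finitely many $\mu$.

Now place $\pi=\pi_{z_0}$ in its two-dimensional family, and let $z\ne z_0$ be close to $z_0$.
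The principal series $\mu_{1,z}\times\mu_{2,z}$ of $M_\alpha$ is irreducible.
So $\pi_z$ is isomorphic to a standard module, and the theorem holds for it by what we have shown.
Its exponents have non-zero real part, so $n_{\reg}=n=m$ at each of them.
Hence $L_{\reg}(s,\pi_z,\chi)=D(z,X)^{-1}$, and the map \eqref{eq:germ} is surjective at $z$.

The determinant of \eqref{eq:germ} thus has no zero in a punctured neighborhood of $z_0$.
A holomorphic function of two variables has no isolated zeros, so \eqref{eq:germ} is surjective at $z_0$ as well.
Therefore $L_{\reg}(s,\pi,\chi)=D(z_0,X)^{-1}$ for every $\chi$, and $n(\mu^{-1})=2$.
\end{proof}

\subsection{Exceptional poles}

\begin{thm}\label{thm:ex}
Let $\pi$ be a standard module and let $\eta^2=1$.
Then $n_{\reg}(\eta)<n(\eta)$ if and only if $\eta$ is a direct summand of $\phi_\pi$.
\end{thm}

\begin{proof}
We know that $n(\eta)=m(\eta)$.
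Suppose that $m(\eta)>0$ but $\eta$ is not a summand.
By table~\ref{tab}, $\pi$ is of type II or IV, with $\eta=\nu^{1/2}\mu^{-1}$ and $m(\eta)=1$.
In case 1 above we saw that $L(s,\nu^{1/2}\mu^{-1}\chi)$ divides $L_{\reg}$. So $n_{\reg}(\eta)=1$.

Now let $\eta$ be a summand.
If $\eta=1$, or if $\pi$ is of type V or VI, then $\eta$ occurs among the exponents fewer than $m(\eta)$ times, and we are done.
Type IV has no one-dimensional summands.
There remain types I--III with $\eta\ne1$, where $m(\eta)\ge2$.
Let $J_\eta$ be the generalized $\eta$-eigenspace of the center of $M_\alpha$ in the Jacquet module along $P$.
If the center acts on $J_\eta$ by scalars, lemma~\ref{lem:denominator} gives $n_{\reg}(\eta)\le1$.

For type II we have $\mu^2=\eta$, and the constituents of $J_\eta$ are $\mu\St$ and $\mu^{-1}\St$.
Their cuspidal supports differ, so $J_\eta$ is their direct sum.

For type III the constituents are $\sigma$ and $\sigma^\vee$, and the same argument applies unless $\sigma\cong\sigma^\vee$.
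In that case $\det\tau=\eta\neq1$, so none of $L(s,\tau)$, $L(s,\det\tau)$, $L(s,\tau\otimes\det\tau)$ has a pole at $s=0$.
By Shahidi's criterion \cite[thm.~8.1]{Sh}, the unitary representation $\pi$ is then reducible.
Each of its two summands has Jacquet module $\sigma$, so $J_\eta=\sigma\oplus\sigma$.

For type I there is a short coroot $\delta$ with $\lambda\circ\delta=\eta$.
In the family of $\pi$, the condition $\lambda_z\circ\delta=\eta$ defines an irreducible curve $Y$.
At a general point of $Y$ we have $m(\eta)=2$, and $J_\eta$ is an extension of two principal series.
Their cuspidal supports are $\{\mu',\eta\mu'^{-1}\}$ and $\{\mu'^{-1},\eta\mu'\}$, where $\mu'$ varies along $Y$.
These differ, so the extension splits and $n_{\reg}(\eta)\le1$.
Take $\chi=\eta$. At such a point $D(z,X)$ has a double zero at $X=1$, so every polynomial $D(z,X)Z_{\reg}(s,W_z,\eta)$ vanishes at $X=1$.
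By continuity this holds on all of $Y$.
Hence for $\pi$ itself $n_{\reg}(\eta)$ is smaller than the order of $D$ at $X=1$, and that order is $m(\eta)$.
\end{proof}

As with the subregular poles in \cite{RW}, a pole that is not explained by the asymptotics yields an equivariant functional.
For $\eta^2=1$ let $\omega_\eta^+$ be the image of $M:I(1,\eta)\to I(0,\eta)$, an even Weil representation of $\widetilde H$.

\begin{cor}
Let $\pi$ be irreducible and generic, and let $\eta$ be a direct summand of $\phi_\pi$ with $\eta^2=1$.
Then $\pi\otimes\omega\otimes\omega_\eta^+$ has a non-zero $\widetilde H\ltimes V$-invariant functional.
\end{cor}

\begin{proof}
The coefficient of $s^{-n(\eta)}$ in $Z(s,W,\Phi,f)$ is a non-zero invariant form, where $f$ runs through the good sections of $I(s,\eta)$.
By theorem~\ref{thm:ex} it vanishes if $f$ is regular at $s=0$.
So it factors through the residue of $f$ at $s=0$, and these residues form $\omega_\eta^+$.
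\end{proof}

Proposition~\ref{prop:FE} and theorems~\ref{thm:gamma}, \ref{thm:L} and \ref{thm:ex} together give the main result.

\begin{thm}\label{thm:main}
Let $k$ be any finite extension of $\Q_p$.
Let $\pi$ be an irreducible generic representation of $G_2(k)$, or more generally a standard module.
For every smooth character $\chi$ of $k^\times$,
\[ L^{\RS}(s,\pi,\chi)=L(s,\phi_\pi\otimes\chi),\qquad L_{\ex}(s,\pi,\chi)=\prod_\eta L(s,\eta\chi), \]
where $\eta$ runs through the distinct characters with $\eta^2=1$ that are direct summands of $\phi_\pi$.
The zeta integrals satisfy
\[ Z(1-s,W,\Phi,M^*f)=c(s,\chi)\,\gamma(s,\phi_\pi\otimes\chi,\psi)\,Z(s,W,\Phi,f) \]
with a monomial $c(s,\chi)$ in $q^{-s}$ that does not depend on $\pi$.
It equals $1$ if $p$ is odd, $\chi$ is unramified and $\psi$ has conductor $\mathfrak o$.
\end{thm}

\appendix
\section{Appendix: Globalization}

We keep the notation of section~\ref{ss:global}.
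The following lemma is a variant of the usual construction of cusp forms by Poincar\'e series; compare \cite[prop.~5.1]{Sh} and \cite{PSP}.

\begin{lem}\label{lem:globalization}
Let $\Omega$ be a Bernstein component of $G(k)$ that contains generic representations.
The cuspidal supports of the representations $\Pi_p$ with $\Pi\in\mathcal G$ that lie in $\Omega$ form a Zariski dense subset of $\Omega$.
\end{lem}

\begin{proof}
Let $\mathfrak z$ be a non-zero regular function on $\Omega$, extended by zero to an element of the Bernstein center \cite{Be}.
We must find $\Pi\in\mathcal G$ with $\mathfrak z(\Pi_p)\ne0$.
Some irreducible generic representation is not killed by $\mathfrak z$, and it is a quotient of the compact induction $\ind_N^G\psi_N$.
So there is $f'_p\in\ind_N^G\psi_N$ with $f_p=\mathfrak zf'_p\ne0$.
After a translation, $f_p(1)\ne0$.

At every other place choose a smooth function $f_v$ that transforms on the left by $\psi_{N,v}$, has compact support modulo $N(F_v)$, and satisfies $f_v(1)\ne0$.
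Take a Whittaker function of $\pi_1$ at $v_1$ and a spherical function at each real place.
At almost all places take the spherical function supported on $N(F_v)G(\mathfrak o_v)$ with value $1$ at the identity.
For $f=\otimes_v f_v$ the series
\[ P_f(g)=\sum_{\delta\in N(F)\backslash G(F)}f(\delta g) \]
is locally finite, since $N\backslash G$ is quasi-affine.
It has compact support modulo $G(F)$.
After shrinking the support of $f_v$ at one further finite place, only $\delta=1$ contributes to $P_f(1)$.
So $P_f\ne0$, and $P_f$ is cuspidal because $\pi_1$ is.

Choose an irreducible cuspidal $\Pi$ to which $P_f$ has a non-zero projection.
It is spherical at infinity and satisfies $\Pi_{v_1}\cong\pi_1$.
For $\varphi\in\Pi$ with Whittaker coefficient $W_\varphi$ we have
\[ \langle P_f,\varphi\rangle=\int_{N(\A_F)\backslash G(\A_F)}f(g)\,\overline{W_\varphi(g)}\,dg , \]
so $\Pi$ is globally generic.
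Let $f'$ arise from $f$ by replacing $f_p$ with $f'_p$.
The projection of $P_f$ is $\mathfrak z(\Pi_p)$ times that of $P_{f'}$.
Hence $\mathfrak z(\Pi_p)\ne0$.
\end{proof}

\end{document}
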